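\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\gl}{\mathrm{GL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

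\title{Density of unit shapes in $D_5$- and $D_7$-number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the number fields of prime degree $p\geq 5$ that have one real embedding and dihedral Galois closure. Harron, Holmes and Vemulapalli showed that the shapes of their unit lattices are confined to an explicit finite union of translated periodic torus orbits. For $p=5$ this set is an arc of a hypercycle, and they left open whether the shapes are dense in it. We prove that they are. For $p=7$ we prove density in the corresponding two-dimensional orbit. Both results are unconditional and concern the full unit group of the ring of integers. For every $p$, we show that the union of orbits is exactly the closure of the unit shapes of a natural class of orders in any one such field.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

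\section{Introduction}

Dirichlet's unit theorem attaches a Euclidean lattice to every number field, and Galois symmetry restricts which lattices occur. For a prime $p\geq5$, let $\cF_p$ be the family of degree $p$ fields that have exactly one real embedding and whose Galois closure has group $D_p$. Harron, Holmes and Vemulapalli \cite{HHV} found a compact set $\Omega_p$, a finite union of translates of periodic torus orbits, which contains the shape of the unit lattice of every field in $\cF_p$. This paper is about the converse:

\begin{center}
\emph{How much of $\Omega_p$ do the unit lattices fill?}
\end{center}

Our main result, Theorem~\ref{thm:main}, is that for $p=5$ and $p=7$ their shapes are dense in $\Omega_p$. For all $p$, Theorem~\ref{thm:orders} gives the same answer when suitable non-maximal orders are allowed.

\subsection{Motivation}
The authors of \cite{HHV} computed the unit lattices of $5422$ fields in $\cF_5$. They observed that the shapes appear to be dense in $\Omega_5$, and left this as an open problem. There are two obstacles. First, density needs many different limit shapes, and it is hard to vary a family with explicit units while keeping the Galois group dihedral. Second, explicit units must be shown to generate the whole unit group, since a subgroup of finite index usually has a different shape. We deal with the first by letting the limit shape depend on a greatest common divisor that we can prescribe. We deal with the second by a Diophantine argument that needs no information about the ring of integers or the field discriminant.

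\subsection{Setup}
Put $r=(p-1)/2$. A field $K\in\cF_p$ has a real embedding $\iota_0$ and $r$ pairs of complex embeddings, represented by $\iota_1,\dots,\iota_r$. The map
\[
\Log(u)=(\log|\iota_0u|,\,2\log|\iota_1u|,\dots,2\log|\iota_ru|)
\]
identifies $E_K\coloneqq\cO_K^\times/\{\pm1\}$ with a lattice in the hyperplane $H\subset\RR^{r+1}$ of vectors with sum zero. The \emph{shape} $\sh(\Lambda)$ of a rank $r$ lattice $\Lambda$ is its similarity class, a point of
\[
\cS_r=\gl_r(\ZZ)\backslash\gl_r(\RR)/\mathrm{GO}_r(\RR).
\]
The \emph{unit shape} of $K$ is $\sh(\Log E_K)$. The unit shape of an order $\cO\subseteq K$ is defined in the same way from $E_\cO\coloneqq\cO^\times/\{\pm1\}$.

\subsection{Statement of results}

\subsubsection{The quintic case}
Write $\cS_2=\gl_2(\ZZ)\backslash\mf H$, where $\mf H$ is the upper half plane with coordinate $x+iy$.

\begin{theorem}\label{thm:five}
The closure in $\cS_2$ of the set of unit shapes of fields in $\cF_5$ is the image of the arc of the circle
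\[
\left(x+\frac12\right)^2+\left(y-\frac1{2\sqrt3}\right)^2=\frac43
\]
that joins $\frac{1+i\sqrt3}{2}$ to $-\frac12+i\frac{5}{2\sqrt3}$ in $\mf H$.
\end{theorem}

That the shapes lie on this arc is \cite[Theorem~1.1]{HHV}; what is new is the density. The idea of the proof is as follows. Let $A^+$ be the ring of integers of $\QQ(\sqrt5)$.
\begin{enumerate}
\item An elliptic curve with a rational point of order $5$ gives fields $K=\QQ(\theta)\in\cF_5$, depending on integers $n$ and $h$, in which $\theta$ and $\theta+2^n$ are units away from $2$.
\item The group $K^\times/\QQ^\times$ is an $A^+$-module. An $A^+$-combination of our two elements is represented by a unit exactly when its coefficients satisfy one linear equation $\alpha b+\beta c=0$ over $A^+$. For large $h$ every unit arises in this way.
\item As $h\to\infty$, the unit shape tends to a limit determined by the ideal $(\alpha,\beta)$.
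\item This ideal can be made equal to almost any prime of degree one. By a theorem of Hecke, the resulting limits are dense.
\end{enumerate}

\subsubsection{Larger primes}
Let $\zeta$ be a primitive $p$-th root of unity. Put $\eta_i=\zeta^i+\zeta^{-i}$, $\QQ^+=\QQ(\eta_1)$, $A^+=\ZZ[\eta_1]$ and $\QQ^+_\RR=\QQ^+\otimes\RR$. The trace of $\QQ^+$ gives an isomorphism of vector spaces
\[
\varphi\colon\QQ^+_\RR\to H,\qquad \varphi(t)=\big(\Tr(t),\Tr(t\eta_1),\dots,\Tr(t\eta_r)\big),
\]
which is the map so denoted in \cite{HHV}. Define
\[
\Omega_p\coloneqq\{\sh(\varphi(t\mf a)) : t\in(\QQ^+_\RR)^\times,\ \mf a\text{ a nonzero fractional ideal of }A^+\}\subset\cS_r .
\]
Fixing $\mf a$ and varying $t$ gives the translated torus orbit written $[\cO_{[\mf a]}]$ in \cite{HHV}. The main theorem of that paper, \cite[Theorem~1.3]{HHV}, says that $\Omega_p$ contains the unit shape of every $K\in\cF_p$.

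\begin{theorem}\label{thm:main}
Let $p\in\{5,7\}$. The closure of the set of unit shapes of fields in $\cF_p$ equals $\Omega_p$. More precisely, every nonempty open subset of $\Omega_p$ contains the unit shapes of infinitely many non-isomorphic fields in $\cF_p$.
\end{theorem}

We expect the same statement for every $p$, but we do not prove it for any $p\geq11$. Our construction needs an elliptic curve over $\QQ$ with a rational point of order $p$, and by Mazur's theorem \cite{Mazur} there is none in that range. What we can prove for all $p$ is the analogue for orders. Call an order of $K$ \emph{dihedral} if it is the intersection of $K$ with a Galois-stable order of the Galois closure. The maximal order is an example.

\begin{theorem}\label{thm:orders}
Let $p\geq5$ be any prime and fix $K\in\cF_p$. The closure of the set of unit shapes of dihedral orders of $K$ equals $\Omega_p$.
\end{theorem}

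\subsection{Overview of previous work}
The following works are closest to ours, in their results or in their methods.
\begin{itemize}
\item Moser \cite{Moser} determined the Galois module structure of the units of dihedral fields. Harron, Holmes and Vemulapalli \cite{HHV} used it to prove the containment in $\Omega_p$.

\item David and Shapira \cite{DS} conjectured that the unit shapes of totally real cubic orders are dense in $\cS_2$. Dang, Gargava and Li proved this in \cite{DGL1} and treated totally real orders of any degree in \cite{DGL2}. The latter paper raises the problems of density for maximal orders and of density in subvarieties cut out by Galois symmetries. The idea of moving a shape by passing to suborders, which we use for Theorem~\ref{thm:orders}, comes from \cite{DGL1}.

\item For maximal orders, explicit limit points of unit shapes are found in \cite{D4} for $D_4$-quartic fields and in \cite{rank2} for imaginary $D_6$-sextic fields.

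\item Constructing dihedral fields from isogenies of degree $5$ and $7$ is classical; see Mestre \cite{Mestre}. Sch\"opp \cite{Schoepp} computed fundamental units for a one-parameter family of $D_5$-quintics with one real embedding.

\item Families with an exponential parameter, in which a unit is assembled from elements whose norms involve only fixed primes, go back to work of Shanks \cite{Shanks} and Yamamoto \cite{Yamamoto} on real quadratic fields.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{The group of $A^+$-lattices}
An $A^+$-stable full lattice in $\QQ^+_\RR$ is a torsion-free $A^+$-module of rank one, so it has the form $t\mf a$ as above. Let $X_p$ be the set of these lattices modulo scaling by $\RR^\times$. Under multiplication, $X_p$ is the quotient of the id\`ele class group of $\QQ^+$ by $\RR_{>0}$ and by the unit groups at the finite places. It is therefore a compact abelian group. The map
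\[
\Phi\colon X_p\to\Omega_p,\qquad[\Lambda]\mapsto\sh(\varphi(\Lambda))
\]
is continuous and surjective. In particular $\Omega_p$ is closed.

Hecke's theorem states that the classes $[\mf l]$ of the prime ideals of $A^+$, ordered by norm, are equidistributed in $X_p$ for Haar measure \cite[Chapter~XV, \S5]{Lang}. Primes of degree greater than one have density zero, so we obtain the following.

\begin{lemma}[Hecke]\label{lem:hecke}
Every nonempty open subset of $X_p$ contains $[\mf l]$ for infinitely many primes $\mf l$ of degree one.
\end{lemma}

\subsection{The module $K^\times/\QQ^\times$}
View $K\in\cF_p$ inside $\RR$ and its Galois closure $L$ inside $\CC$. Then $K=L^\tau$, where $\tau$ is complex conjugation. Choose $\sigma\in\Gal(L/\QQ)$ of order $p$, and let $k=L^\sigma$, an imaginary quadratic field. For $w\in K$ and $j\in\ZZ/p\ZZ$ write $w_j=\sigma^jw$, so that $\overline{w_j}=w_{-j}$. We take $\iota_i=\sigma^i$.

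The elements $\sum m_j\sigma^j$ with $m_j=m_{-j}\in\ZZ$ form a ring that acts on $K^\times$. Its quotient by $\sum\sigma^j$ is $A^+$, through $\sigma\mapsto\zeta$. Hence $K^\times/\QQ^\times$ is an $A^+$-module, with $w^{\eta_i}=w_iw_{-i}$, and $E_K$ is a submodule. Define
\[
\cL\colon K^\times/\QQ^\times\to\QQ^+_\RR,\qquad \cL(w)=\sum_{j\bmod p}\zeta^j\otimes\log|w_j| .
\]

\begin{lemma}\label{lem:module}
The group $K^\times/\QQ^\times$ is torsion-free. The map $\cL$ is $A^+$-linear, and $\varphi(\cL(u))=\frac p2\Log(u)$ for every unit $u$.
\end{lemma}

\begin{proof}
If a power of $w$ is rational, then $\xi=w_1/w$ is a root of unity. It lies in the maximal abelian subfield $k$ of $L$, so $\xi^p=\Nm_{L/k}(\xi)=1$. As $p\geq5$ and $k$ is quadratic, $\xi=1$, and so $w\in\QQ$.

Linearity follows by shifting the index $j$. For a unit $u$ we have $\sum_j\log|u_j|=0$, so $\Tr_{\QQ(\zeta)/\QQ}(\zeta^{-i}\cL(u))=p\log|u_i|$. This gives $\Tr(\cL(u))=\frac p2\log|u|$ and $\Tr(\eta_i\cL(u))=p\log|u_i|$.
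\end{proof}

Thus every $A^+$-submodule $U\subseteq E_K$ of finite index defines a point $[\cL(U)]\in X_p$, and
\begin{equation}\label{eq:shape}
\sh(\Log U)=\Phi([\cL(U)])\in\Omega_p .
\end{equation}
For $U=E_K$ this is the containment proved in \cite{HHV}.

\subsection{Specializing at powers of $4$}
The next lemma is a case of Hilbert irreducibility along a geometric progression, as studied by D\`ebes \cite{Debes}. We include the deduction from Siegel's theorem \cite[\S7.3]{BG}, which we use in this form: if a nonconstant function on a smooth projective geometrically irreducible curve over $\QQ$ takes values in $\ZZ[1/2]$ at infinitely many rational points, then the curve has genus $0$ and the function has at most two poles over $\Qbar$.

\begin{lemma}\label{lem:siegel}
Let $q$ be a prime and let $z,u\in\QQ(X)^\times$. Suppose that $u$ is not a $q$-th power in $\Qbar(X)$, and that $z$ has a simple zero at a point where $u$ is finite and nonzero. Then for all but finitely many integers $h$, there is no $\theta\in\Qbar$ such that $z(\theta)=4^{-h}$ and $u(\theta)$ is a $q$-th power in $\QQ(\theta)$.
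\end{lemma}

\begin{proof}
Let $d=\deg z$. The field $M=\Qbar(X,u^{1/q})$ has degree $qd$ over $\Qbar(z)$. Choose $c\in\QQ$ such that $X+cu^{1/q}$ is a primitive element. Its minimal polynomial $R(z,Y)$ has coefficients in $\QQ(z)$. By hypothesis, $M$ has a place that is unramified over $z=0$. For each $e\geq1$, the Galois extension $\Qbar(z^{1/e})$ of $\Qbar(z)$ is totally ramified there. So $R$ stays irreducible over $\Qbar(z^{1/e})$.

Suppose the conclusion fails. If $u(\theta)=w^q$ with $w\in\QQ(\theta)$, then, apart from finitely many $h$, the number $\theta+cw$ is a root of $R(4^{-h},Y)$ of degree at most $d$. So $R(4^{-h},Y)$ is reducible over $\QQ$ for infinitely many $h$. Each proper monic factor is a specialization of $\prod_{y\in J}(Y-y)$ for some proper nonempty set $J$ of roots of $R$, and some $J$ occurs infinitely often.

Let $C$ be the curve whose function field is generated over $\QQ(z)$ by the coefficients of this product. It has infinitely many rational points at which $z$ is a power of $4$, and in particular it is geometrically irreducible. Siegel's theorem for $z+z^{-1}$ shows that $C$ has genus $0$ and that $z$ has just one zero and one pole on $C$. Hence $\Qbar(C)=\Qbar(z^{1/e})$ for some $e$. But $R$ is reducible over $\Qbar(C)$, a contradiction.
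\end{proof}

\section{Proof of Theorems \ref{thm:five} and \ref{thm:main}}

In this section $p\in\{5,7\}$. Let $\varpi=2-\eta_1$, a generator of the prime of $A^+$ above $p$. Both theorems will follow from this statement.

\begin{proposition}\label{prop:limit}
For all but finitely many degree one primes $\mf l$ of $A^+$, there is a sequence of fields $K\in\cF_p$, each with a choice of $\sigma$, along which the regulator tends to infinity and $[\cL(E_K)]\to[\varpi\mf l^{-1}]$ in $X_p$.
\end{proposition}

\subsection{Sketch of the proof}
There are five steps.
\begin{enumerate}
\item We write down a pencil $F-sG^2$ of dihedral polynomials.
\item Given $\mf l$, we choose an integer $a=-2^n$ and a sequence of parameters $s=s_h$.
\item We locate a root $\theta$ and its conjugates, in $\CC$ and in $\Qbar_2$.
\item We show that the $A^+$-module generated by $\theta$ and $\theta-a$ is saturated in the group of units away from $2$.
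\item We read off $\cL(E_K)$ and let $h\to\infty$.
\end{enumerate}

\subsection{Step (1): the pencil}
Let $\cE$ be the elliptic curve $Y^2=g(X)$, with origin $O$ and rational point $T$, given by
\begin{align*}
p=5:&\quad g=4X^3-7X^2+4X+4, & T&=(0,2),\\
p=7:&\quad g=4X^3-15X^2+8X+16, & T&=(0,4).
\end{align*}
The discriminants of the two cubics are $-2^9\cdot19$ and $-2^{11}\cdot13$. The chord and tangent rule gives $2T=(2,-4)=-3T$ for $p=5$. For $p=7$ it gives $2T=(4,-8)$ and $3T=(2,2)=-4T$. So $T$ has order $p$.

Write $x(P)$ for the first coordinate of a point $P$, and put $e_i=x(iT)$ for $1\leq i\leq r$. Thus $e_1=0$, and the other $e_i$ are powers of $2$. Let $G=\prod_{i=1}^r(X-e_i)$, and define $F$ by V\'elu's formula \cite{Velu}
\[
\frac{F}{G^2}=X+\sum_{i=1}^r\left(\frac{g'(e_i)}{2(X-e_i)}+\frac{g(e_i)}{(X-e_i)^2}\right).
\]
In particular $F(e_i)=g(e_i)G'(e_i)^2$. Explicitly,
\begin{align*}
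p=5:&\quad F=X^5-4X^4+18X^3-12X^2-8X+16,\\
p=7:&\quad F=X^7-12X^6+94X^5-360X^4+528X^3+192X^2-1280X+1024.
\end{align*}
By the addition law, the $i$-th summand at $X=x(P)$ equals $x(P+iT)+x(P-iT)-2e_i$. So $(F/G^2)(x(P))$ is invariant under $P\mapsto P+T$. It follows that
\begin{equation}\label{eq:roots}
F(X)-sG(X)^2=\prod_{j\bmod p}\big(X-x(P+jT)\big),\qquad\text{where } s=\frac{F}{G^2}(x(P)),
\end{equation}
first for generic $P$ and then for all $P\notin\langle T\rangle$.

For $2\leq i\leq r$ define integers $k_i,d_i,\lambda_i$ by
\[
e_i=2^{k_i},\qquad F(e_i)=4^{d_i}F(0),\qquad 2e_iF'(e_i)=\lambda_iF(e_i).
\]
Their values are as follows.
\[
\begin{array}{cc|ccc|ccc}
p&i&e_i&F(e_i)&F'(e_i)&k_i&d_i&\lambda_i\\ \hline
5&2&2&64&112&1&1&7\\
7&2&4&4096&8704&2&1&17\\
7&3&2&64&-32&1&-2&-2
\end{array}
\]

\subsection{Step (2): choosing the parameters}
Let $v$ be the valuation on $\Qbar_2$ with $v(2)=1$. For $n\in\ZZ$ put
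\[
\kappa=v(g(0))+\sum_{i=2}^rk_i\eta_i,\qquad
\delta_n=\kappa-n\varpi=
\begin{cases}
(1-2n)+(n-1)\eta_1,&p=5,\\
(3-2n)+(n-1)\eta_1+\eta_2,&p=7.
\end{cases}
\]
We need two observations. First, $\kappa/\varpi$ is irrational, and so generates $\QQ^+$, which is cyclic of prime degree. Second, $\delta_n$ is divisible by no rational prime, and it is not divisible by $\varpi$, since $\eta_i\equiv2\pmod\varpi$. So every prime factor of $\delta_n$ lies above a split prime $q$. Such a prime satisfies $q\equiv\pm1\pmod p$, and hence $q\geq11$.

\begin{lemma}\label{lem:param}
For all but finitely many degree one primes $\mf l$, there are an integer $n\geq3$ and an infinite arithmetic progression $\cH$ of positive integers with the following property. With $a=-2^n$, every $h\in\cH$ satisfies
\[
s_h\coloneqq\frac{F(a)-4^{-h}F(0)}{G(a)^2}\in\ZZ[1/2]\qquad\text{and}\qquad hA^++\delta_nA^+=\mf l .
\]
\end{lemma}

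\begin{proof}
Throughout the proof, $2\leq i\leq r$. Put $\rho_i=\lambda_i\kappa+(4d_i-\lambda_ik_i)\varpi$, which is nonzero. Let $B=6\prod(q-1)$, where $q$ runs over the primes dividing the norm of $\prod_i\rho_i$. We discard the finitely many $\mf l$ that divide one of the nonzero numbers
\[
5pB,\qquad \kappa-\varpi,\qquad\kappa-2\varpi,\qquad \kappa\gamma(\varpi)-\varpi\gamma(\kappa)\quad(1\neq\gamma\in\Gal(\QQ^+/\QQ)).
\]
Let $\ell$ be the norm of $\mf l$. It is a prime greater than $5$.

\smallskip
\noindent\emph{Choice of $n$.} Impose the conditions
\[
n\equiv3\pmod{B(\ell-1)},\qquad n\varpi\equiv\kappa\pmod{\mf l}.
\]
They place $n-2$ in an invertible residue class modulo $B(\ell-1)\ell$. By Dirichlet's theorem we may take $n-2$ to be a prime greater than $5$. Put $n_i=n-k_i$ and $M_i=2^{n_i}+1$, so that $a-e_i=-e_iM_i$. If $q$ is an odd prime and $q-1$ divides $n-3$, then $M_i\equiv3$ or $5\pmod q$. Hence
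\begin{equation}\label{eq:fermat}
q\nmid M_i\quad\text{for every prime $q>5$ with }(q-1)\mid B(\ell-1).
\end{equation}
In particular $\ell\nmid M_i$. Also $\ell\nmid n_i$, because $\mf l\nmid\kappa-k_i\varpi$.

When $p=7$, the integers $n_2M_2$ and $n_3M_3$ are coprime. Indeed, $n_3=n_2+1$ and $M_3=2M_2-1$. As $n_2>5$ is prime, $M_3\equiv5\pmod{n_2}$ is prime to $n_2$. Finally, a prime factor of $M_2$ is either $3$ or congruent to $1$ modulo $2n_2$. Since $3\mid n$, neither kind divides $n_3=n-1$.

\smallskip
\noindent\emph{Choice of $\cH$.} Choose integers $j_i$ with $4j_i\equiv\lambda_i\pmod{M_i}$. Let $\cH$ consist of the positive $h$ such that
\begin{enumerate}
\item[(a)] $-h\equiv d_i+n_ij_i\pmod{n_iM_i}$ for each $i$;
\item[(b)] $h\equiv\ell\pmod{\ell^2}$;
\item[(c)] $h\equiv1\pmod q$ for each prime $q$ that divides the norm of $\delta_n$ but not $\ell\prod_in_iM_i$.
\end{enumerate}
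The moduli are pairwise coprime, so $\cH$ is an infinite progression.

\smallskip
\noindent\emph{Integrality.} We have $4^{n_i}=(M_i-1)^2\equiv1-2M_i\pmod{M_i^2}$, so $4^{n_ij}\equiv1-2jM_i$ for all $j\in\ZZ$. By Taylor's formula and (a),
\[
F(a)\equiv F(e_i)\Big(1-\frac{\lambda_i}2M_i\Big)\equiv4^{d_i+n_ij_i}F(0)\equiv4^{-h}F(0)\pmod{M_i^2\,\ZZ[1/2]}.
\]
The $M_i$ are pairwise coprime, and $G(a)^2$ is a power of $2$ times $\prod_iM_i^2$. So $s_h\in\ZZ[1/2]$.

\smallskip
\noindent\emph{The greatest common divisor.} Let $\mf q$ be a prime dividing $h$ and $\delta_n$, and let $q\geq11$ be the rational prime below it. Suppose $q\neq\ell$. By (c), $q$ divides some $n_iM_i$. If $q\mid n_i$, then (a) gives $q\mid d_i$, which is false. If $q\mid M_i$, then (a) gives $q\mid4d_i+\lambda_in_i$, so $\mf q$ divides
\[
\lambda_i\delta_n+(4d_i+\lambda_in_i)\varpi=\rho_i .
\]
Then $q-1$ divides $B$, contradicting \eqref{eq:fermat}.

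So $q=\ell$, and $\mf q=\gamma^{-1}\mf l$ for some $\gamma\in\Gal(\QQ^+/\QQ)$. Then $\kappa\equiv n\varpi$ and $\gamma(\kappa)\equiv n\gamma(\varpi)$ modulo $\mf l$. Thus $\mf l$ divides $\kappa\gamma(\varpi)-\varpi\gamma(\kappa)$, which forces $\gamma=1$. Conversely, $\mf l$ divides $\delta_n$ by the choice of $n$, and it divides $h$ exactly once by (b).
\end{proof}

From now on $\mf l$, $n$, $a$ and $\cH$ are fixed, and $h\in\cH$ is sufficiently large. Implied constants may depend on $n$, but not on $h$.

\subsection{Step (3), part (a): the complex roots}
The polynomial $f_h=F-s_hG^2$ is monic, has coefficients in $\ZZ[1/2]$, and satisfies
\begin{equation}\label{eq:values}
f_h(0)=F(0),\qquad f_h(a)=4^{-h}F(0).
\end{equation}
Both values are powers of $2$. So for any root $\theta$, the numbers $\theta$ and $\theta-a$ are units away from $2$.

Choose $Q\in\cE(\CC)$ with $x(Q)=a$. Since $g(a)<0$, we have $\overline Q=-Q$ and $2Q\neq O$. If $2Q$ belonged to $\langle T\rangle$, it would be real and of odd order, and $2Q=-2Q$ would give $2Q=O$. Hence
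\begin{equation}\label{eq:cosets}
\text{the cosets }\langle T\rangle,\quad Q+\langle T\rangle,\quad -Q+\langle T\rangle\text{ are distinct.}
\end{equation}
So the $p$ numbers $x(Q+jT)$ are finite, nonzero and distinct. By \eqref{eq:roots} they are the roots of $\lim_{h\to\infty}f_h$.

Let $\theta$ be the root of $f_h$ that tends to $a$; it is real. Choose $P$ with $x(P)=\theta$ and $P\to Q$. Then $\overline P=-P$. The roots $\theta_j=x(P+jT)$ of $f_h$ are distinct and satisfy $\overline{\theta_j}=\theta_{-j}$.

An automorphism of $\Qbar$ sends $P$ to $\pm(P+mT)$ for some $m$, and therefore sends $\theta_j$ to $\theta_{m\pm j}$. So the Galois group of $f_h$ is a subgroup of $D_p$ containing complex conjugation. If it were a proper subgroup, it would have order $2$, and $\theta$ would be rational. Then $\theta\in\pm2^\ZZ$, which is impossible for large $h$, since $\theta\to a$ and $\theta\neq a$. Therefore $K=\QQ(\theta)$ belongs to $\cF_p$.

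We choose $\sigma$ so that $\sigma\theta_j=\theta_{j+1}$, in agreement with the notation of Section~\ref{sec:pre}. Among the numbers $\theta_j$ and $\theta_j-a$, all except $\theta-a$ have finite nonzero limits. With \eqref{eq:values}, this gives
\begin{equation}\label{eq:arch}
\cL(\theta)=O(1),\qquad\cL(\theta-a)=-h\log4+O(1).
\end{equation}

\subsection{Step (3), part (b): the $2$-adic roots}
We have $v(F(0))=v(g(0))+2\sum k_i$ and $v(G(a))=n+\sum k_i$. So for large $h$,
\[
v(s_h)=-N,\qquad\text{where } N=2h+2n-v(g(0)).
\]
The coefficient of $X^{p-1}$ in $f_h$ has valuation $-N$, and no coefficient has smaller valuation. By the Newton polygon, $f_h$ has exactly one root of valuation $-N$, and this root lies in $\QQ_2$. Embed $\Qbar$ in $\Qbar_2$ so that $\theta$ maps to it. Then $K\subset\QQ_2$.

As $h\to\infty$, the point $P$ tends $2$-adically to $O$, so $\theta_{\pm i}\to e_i$ for $1\leq i\leq r$. Now
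\[
s_h(\theta_{\pm i}-e_i)^2=\frac{F(\theta_{\pm i})}{\prod_{m\neq i}(\theta_{\pm i}-e_m)^2},
\]
and the right side is a fixed rational function of $\theta_{\pm i}$ whose value at $e_i$ is $g(e_i)\neq0$. This gives the first of the following estimates, and substituting it back gives the second:
\begin{equation}\label{eq:close}
|\theta_{\pm i}-e_i|_2\ll2^{-h},\qquad\left|\frac{s_h(\theta_{\pm i}-e_i)^2}{g(e_i)}-1\right|_2\ll2^{-h}.
\end{equation}
We record two consequences. First, for every $j$,
\begin{equation}\label{eq:ratios}
\left|\Big(\frac{\theta_j}{\theta_{-j}}\Big)^2-1\right|_2\ll2^{-h},\qquad
\left|\Big(\frac{\theta_j-a}{\theta_{-j}-a}\Big)^2-1\right|_2\ll2^{-h}.
\end{equation}
For $\theta_{\pm1}/\theta_{\mp1}$ this follows from the second estimate in \eqref{eq:close}, because $e_1=0$. The other cases with $j\neq0$ follow from the first. Second, the valuations are
\[
\begin{array}{c|ccc}
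&j=0&j=\pm1&j=\pm i\ \ (2\leq i\leq r)\\ \hline
v(\theta_j)&-N&h+n&k_i\\
v(\theta_j-a)&-N&n&k_i
\end{array}
\]

Let $W=\cO_K[1/2]^\times/\pm2^\ZZ$, an $A^+$-submodule of $K^\times/\QQ^\times$. Consider the $A^+$-linear map
\[
V\colon W\to\QQ(\zeta),\qquad V(w)=\sum_{j\bmod p}v(w_j)\zeta^j .
\]
We have $V(w)=0$ exactly when all $v(w_j)$ are equal. Their common value $v(w)$ is then an integer, because $K\subset\QQ_2$, and $2^{-v(w)}w$ is a unit. So $\ker V=E_K$. The table gives
\[
\alpha\coloneqq V(\theta)=\delta_n-h\varpi,\qquad\beta\coloneqq V(\theta-a)=\delta_n-2h .
\]
Since $\alpha-\beta=h\eta_1$ and $\eta_1$ is a unit, Lemma~\ref{lem:param} yields
\begin{equation}\label{eq:gcd}
\alpha A^++\beta A^+=hA^++\delta_nA^+=\mf l .
\end{equation}
Moreover, by \eqref{eq:arch},
\begin{equation}\label{eq:Delta}
\Delta\coloneqq\beta\cL(\theta)-\alpha\cL(\theta-a)=-(\log4)\,h^2\varpi+O(h).
\end{equation}
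In particular $\Delta$ is invertible in $\QQ^+_\RR$. Applying $V$ and $\cL$, we conclude that the map
\[
\Theta\colon A^+\oplus A^+\to W,\qquad\Theta(b,c)=\theta^b(\theta-a)^c
\]
is injective. Let $\Gamma$ be its image.

\subsection{Step (4): saturation}

\begin{proposition}\label{prop:sat}
For all sufficiently large $h\in\cH$, the group $W/\Gamma$ is torsion-free.
\end{proposition}

\begin{proof}
Suppose that $w\in W\setminus\Gamma$ and $w^q=\Theta(b,c)$ for some prime $q$. Since $W$ is torsion-free, $(b,c)$ is not divisible by $q$. The $\eta_i$ with $1\leq i\leq r$ form a $\ZZ$-basis of $A^+$. So we may write $b=\sum_{j\neq0}b_j\zeta^j$ and $c=\sum_{j\neq0}c_j\zeta^j$, with integers $b_j=b_{-j}$ and $c_j=c_{-j}$. Lifting $w$ to $\cO_K[1/2]^\times$, we have
\begin{equation}\label{eq:power}
w^q=\mu\prod_{j\neq0}\theta_j^{b_j}(\theta_j-a)^{c_j},\qquad\mu\in\pm2^\ZZ .
\end{equation}
We first bound $q$ independently of $h$, and then exclude each remaining $q$.

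\smallskip
\noindent\emph{Bounding $q$.} Assume $q\geq5$. The constants below do not depend on $q$. We shrink the exponents by a device familiar from Diophantine approximation (compare \cite{Bombieri}). In the coordinates $b_1,\dots,b_r,c_1,\dots,c_r$, the lattice $\ZZ(b,c)+q(A^+\oplus A^+)$ has covolume $q^{2r-1}$, and $\Theta$ maps it into the $q$-th powers. By Minkowski's theorem it contains a nonzero vector whose coordinates are at most $q^{1-1/(2r)}$ in absolute value. Replace $(b,c)$ by this vector, and change $w$ and $\mu$ accordingly. Since $\Theta$ is injective, $w\notin\QQ$.

Put $\omega=(w_1/w_{-1})^2\in L$. If $\omega=1$, then $w^2$ is fixed by $\sigma^2$ and hence rational, contrary to Lemma~\ref{lem:module}. So $\omega\neq1$. By \eqref{eq:power} and the symmetry of the exponents,
\begin{equation}\label{eq:omega}
\omega^q=\prod_{j\neq0}\Big(\frac{\theta_{j+1}}{\theta_{-j-1}}\Big)^{2b_j}\Big(\frac{\theta_{j+1}-a}{\theta_{-j-1}-a}\Big)^{2c_j}.
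\end{equation}
A $2$-adic disc of radius less than $1$ about $1$ is a multiplicative group. So \eqref{eq:ratios} gives $|\omega^q-1|_2\ll2^{-h}$, uniformly in the exponents. The completion of $L$ has degree at most $2$ over $\QQ_2$, so the multiplicative group of its residue field has order $1$ or $3$. As $q\geq5$, it follows that $\omega$ reduces to $1$. Then $(\omega^q-1)/(\omega-1)$ has the same reduction as $q$, and so is a unit. Therefore
\[
0<|\omega-1|_2\ll2^{-h}.
\]

Let $\hgt$ denote the absolute logarithmic Weil height. From $(F/G^2)(\theta_j)=s_h$ we get $\hgt(\theta_j)\ll h$. So \eqref{eq:omega} gives $\hgt(\omega)\ll hq^{-1/(2r)}$. Liouville's inequality \cite[\S1.5]{BG} states that $\log|\omega-1|_2\geq-2p(\hgt(\omega)+\log2)$. Combining these estimates,
\[
h\ll hq^{-1/(2r)}+1 .
\]
Hence for large $h$ we have $q\leq q_0$, with $q_0$ independent of $h$.

\smallskip
\noindent\emph{Excluding a fixed $q$.} Return to the original relation \eqref{eq:power}. After absorbing $q$-th powers into $w$, we may assume that $0\leq b_j,c_j,v(\mu)<q$ and $(b,c)\neq(0,0)$. There are then finitely many choices for $(q,b,c,\mu)$, and it suffices to show that each occurs for only finitely many $h$. Fix one. The function
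\[
S\mapsto\mu\prod_{j\neq0}x(S+jT)^{b_j}\big(x(S+jT)-a\big)^{c_j}
\]
on $\cE$ is even and defined over $\QQ$. So it equals $u(x(S))$ for some $u\in\QQ(X)$ independent of $h$, and \eqref{eq:power} says that $u(\theta)=w^q$. Its divisor on $\cE$ is
\[
\sum_{j\neq0}b_j\big([(j+1)T]+[(j-1)T]-2[jT]\big)+\sum_{j\neq0}c_j\big([Q+jT]+[-Q+jT]-2[jT]\big).
\]
By \eqref{eq:cosets}, the multiplicity at $Q$ is zero, so $u$ is finite and nonzero at $a$.

Suppose that $u$ is a $q$-th power in $\Qbar(X)$. For $j\neq0$ the multiplicity at $Q+jT$ is $c_j$, so $c=0$. The divisor is then $\sum_{j\bmod p}m_j[jT]$, with $q\mid m_j$, $m_j=m_{-j}$ and $\sum m_j=0$. Hence
\[
-\varpi b=\sum_{j\bmod p}m_j\zeta^j=\sum_{i=1}^rm_i(\eta_i-2)\in q\varpi A^+ .
\]
So $q$ divides $b$, and $b=0$ as well. This contradiction shows that $u$ is not a $q$-th power.

Finally, let
\[
z(X)=\frac{1}{F(0)}\left(F(a)-G(a)^2\,\frac{F(X)}{G(X)^2}\right).
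\]
Then $z(\theta)=4^{-h}$. The zero of $z$ at $a$ is simple, because the $x(Q+jT)$ are distinct. By Lemma~\ref{lem:siegel}, the number $u(\theta)$ is a $q$-th power in $K$ for only finitely many $h$.
\end{proof}

\subsection{Step (5): the unit lattice}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Since $E_K=\ker V$, the element $\Theta(b,c)$ lies in $E_K$ exactly when $\alpha b+\beta c=0$. By \eqref{eq:gcd}, the solutions in $A^+\oplus A^+$ are the pairs $(t\beta,-t\alpha)$ with $t\in\mf l^{-1}$. So $\Gamma\cap E_K$ has rank $r$, and $E_K/(\Gamma\cap E_K)$ is finite. This quotient embeds in $W/\Gamma$, so it is trivial by Proposition~\ref{prop:sat}. We obtain
\[
E_K=\{\theta^{t\beta}(\theta-a)^{-t\alpha}:t\in\mf l^{-1}\},\qquad\cL(E_K)=\Delta\,\mf l^{-1}.
\]
By \eqref{eq:Delta}, the class $[\cL(E_K)]=[(\varpi+O(1/h))\,\mf l^{-1}]$ tends to $[\varpi\mf l^{-1}]$ as $h\to\infty$ in $\cH$. The regulator is a constant multiple of the covolume of $\cL(E_K)$, so it grows like $h^{2r}$.
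\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The unit shapes lie in the closed set $\Omega_p$ by \eqref{eq:shape}. Let $Y\subseteq\Omega_p$ be open and nonempty. The set of $\xi\in X_p$ with $\Phi([\varpi A^+]\xi^{-1})\in Y$ is open and nonempty. By Lemma~\ref{lem:hecke}, it contains $[\mf l]$ for some prime $\mf l$ to which Proposition~\ref{prop:limit} applies. The fields given by that proposition eventually have unit shape in $Y$. Their regulators are unbounded, so infinitely many of them are non-isomorphic. \qed

\subsection{Proof of Theorem \ref{thm:five}}
The unit shapes lie on the closed arc by \cite[Theorem~1.1]{HHV}. In view of Theorem~\ref{thm:main}, it remains to check that the whole arc lies in $\Omega_5$.

For $0\leq c\leq\frac12$, choose $t\in\QQ^+_\RR$ with $\varphi(t)=(c,1,-c-1)$. Since $\eta_1^2=1-\eta_1$, we have $\varphi(t\eta_1)=(1,c-1,-c)$. These two vectors are independent, so $t$ is invertible. The basis $-\varphi(t\eta_1),\varphi(t)$ of $\varphi(tA^+)$ corresponds to the point
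\[
x+iy=\frac{(1-3c-c^2)+i\sqrt3\,(1+c-c^2)}{2D},\qquad D=1-c+c^2 .
\]
Here $x+\frac12=\frac{1-2c}{D}$ and $y-\frac1{2\sqrt3}=\frac{3-2D}{\sqrt3D}$. As $(1-2c)^2=4D-3$, the point lies on the circle. It moves continuously in $\mf H$ from $\frac{1+i\sqrt3}2$ at $c=0$ to $-\frac12+i\frac5{2\sqrt3}$ at $c=\frac12$, and so it covers the arc. \qed

\section{Proof of Theorem \ref{thm:orders}}

Now let $p\geq5$ be any prime, and fix $K\in\cF_p$. If $u$ is a unit of a dihedral order $\cO$, then so is $u_iu_{-i}$. Thus $E_\cO$ is an $A^+$-submodule of finite index in $E_K$, and its shape lies in $\Omega_p$ by \eqref{eq:shape}. To prove density, we construct dihedral orders indexed by ideals $\mf c$ of $A^+$, and show that varying $\mf c$ translates the unit lattice by $[\mf c]$ in $X_p$.

\subsection{Step (1): a family of dihedral orders}
Let $\widetilde\Lambda=\{y\in\cO_L:\Tr_{L/k}(y)=0\}$. Let $\Lambda=\widetilde\Lambda^\tau$, the group of integers of $K$ of trace zero. The rule $\eta_i\cdot y=\sigma^iy+\sigma^{-i}y$ makes the additive groups $\widetilde\Lambda$ and $\Lambda$ into $A^+$-modules. On $\widetilde\Lambda$, this action commutes with $D_p$ and with multiplication by $\cO_k$.

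Fix a positive multiple $f$ of $p$. For $m\geq3$ and an ideal $\mf c\subseteq A^+$ containing $f$, put
\[
\widetilde\cO=\cO_k\oplus f^m\mf c\cdot\widetilde\Lambda,\qquad\cO(m,\mf c)=\ZZ\oplus f^m\mf c\cdot\Lambda .
\]
Since $p\cO_L\subseteq\cO_k+\widetilde\Lambda$, we have $f^{2m}\cO_L\subseteq\cO_k+f^{2m-1}\widetilde\Lambda\subseteq\widetilde\cO$. So $\widetilde\cO$ is closed under multiplication, and it is a Galois-stable order of $L$. As $\mf c$ is invertible, $(\mf c\cdot\widetilde\Lambda)^\tau=\mf c\cdot\Lambda$. Hence $\cO(m,\mf c)=\widetilde\cO\cap K$ is a dihedral order.

\subsection{Step (2): their units}

\begin{lemma}\label{lem:orders}
There are $m\geq3$ and $\xi_f\in X_p$ such that $[\cL(E_{\cO(m,\mf c)})]=[\mf c]\,\xi_f$ for every ideal $\mf c\subseteq A^+$ containing $f$.
\end{lemma}

\begin{proof}
Let $U$ be the group of positive units of $\cO(3,A^+)$, which we identify with $E_{\cO(3,A^+)}$. These units have norm $1$. So for each prime $\ell\mid f$, the $\ell$-adic logarithm is an $A^+$-linear map $\log_\ell\colon U\to\Lambda\otimes\QQ_\ell$. Put $\Lambda_\ell=\Lambda\otimes\ZZ_\ell$.

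Write $u\in U$ as $c+y$, with $c\in\ZZ$ and $y\in f^3\Lambda$. Then $c$ is prime to $f$. Put $\nu=y/c$. Since $\log_\ell u$ has trace zero, it is the image of $\log_\ell(1+\nu)$ under the projection $1-\frac1p\Tr_{K/\QQ}$. Suppose $\nu\in f^j\Lambda_\ell$ with $j\geq3$. For $i\geq2$ we have $\nu^i/i\in f^{2j-1}(\cO_K\otimes\ZZ_\ell)$, because $i$ divides $f^{i-1}$ in $\ZZ_\ell$. Hence
\[
\log_\ell u-\nu\in f^{2j-2}\Lambda_\ell\subseteq f^{j+1}\Lambda_\ell .
\]
It follows that $\nu\in f^m\Lambda_\ell$ if and only if $\log_\ell u\in f^m\Lambda_\ell$. In that case the two are congruent modulo $f^{m+1}\Lambda_\ell$, which is contained in $f^m\mf c\cdot\Lambda_\ell$. Therefore
\begin{equation}\label{eq:member}
E_{\cO(m,\mf c)}=\{u\in U:\ \log_\ell u\in f^m\mf c\cdot\Lambda_\ell\text{ for all }\ell\mid f\}.
\end{equation}

Brumer \cite{Brumer} proved Leopoldt's conjecture for abelian extensions of imaginary quadratic fields. Applied to $L/k$, it shows that $\log_\ell\colon U\otimes\ZZ_\ell\to\Lambda_\ell$ is injective. Decompose this map according to the primes $\mf q\mid\ell$ of $A^+$. The component $U_{\mf q}$ is free of rank one over the completion $A^+_{\mf q}$. By injectivity, a generator maps into $\mf q^{t(\mf q)}\Lambda_{\mf q}\setminus\mf q^{t(\mf q)+1}\Lambda_{\mf q}$ for some integer $t(\mf q)\geq0$.

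Put $\mf t=\prod_{\mf q\mid f}\mf q^{t(\mf q)}$, and choose $m\geq3$ with $f^m\in\mf t$. Then \eqref{eq:member} says that $E_{\cO(m,\mf c)}$ is the product of the ideal $f^m\mf c\mf t^{-1}$ with the module $U$. So we may take $\xi_f=[\mf t^{-1}\cL(U)]$.
\end{proof}

\subsection{Step (3): density}
Let $Y\subseteq X_p$ be open and nonempty. By Lemma~\ref{lem:hecke}, the open sets $[\mf c]^{-1}Y$ cover $X_p$ as $\mf c$ runs over the nonzero ideals of $A^+$. By compactness, finitely many ideals suffice. Choose a positive multiple $f$ of $p$ that lies in all of them. The point $\xi_f$ of Lemma~\ref{lem:orders} belongs to $[\mf c]^{-1}Y$ for one of these ideals $\mf c$, and then $[\cL(E_{\cO(m,\mf c)})]\in Y$.

So the dihedral orders of $K$ give a dense subset of $X_p$. Applying the continuous surjection $\Phi$ and using \eqref{eq:shape}, we conclude that their unit shapes are dense in $\Omega_p$. \qed

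\end{document}
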